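\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\claim}[1]{\medskip\noindent\textbf{\emph{Claim #1:}}}

\begin{document}
\title{Toom's model on the torus:\\ two phases and exponential memory times at fixed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Toom's north-east-center majority model on the $L\times L$ torus, at a fixed small noise level and for large $L$. The noise may be unbiased. We obtain three results, each with an error exponentially small in $L$.
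(1) The model has exactly two phases. Its stationary measure is close in total variation to a mixture of the laws obtained by starting from the two constant configurations. Hence periodic boundary conditions produce only mixtures of the upper and lower invariant measures.
(2) The memory time divided by its mean is exponentially distributed, and so is the time of a complete passage from one phase to the other.
(3) The sign of the magnetization evolves as a two-state Markov chain.
The main step is to rule out further long-lived states without reversibility and without describing such states. We combine the Harris inequality with a sumset argument to show that a long excursion from a phase makes its own translates easier to nucleate, until they fill the torus.
\end{abstract}

\section{Introduction}

In Toom's model every spin of the square lattice repeatedly adopts the majority value among itself and its northern and eastern neighbors, and makes an error with a small probability. It is the standard example of a local system that stores one bit in the presence of noise. It is also the standard example of phase coexistence without detailed balance \cite{Toom,BeG,LMS}.

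On a finite torus the bit is eventually lost. The expected scenario has two parts:
\begin{itemize}
\item the system spends almost all of its time in one of \emph{two} phases;
\item it changes phase at unpredictable times, so that the memory fails at a constant rate.
\end{itemize}
As far as we know, neither statement has been proved at any fixed small noise level. We prove both.

\subsection{Toom's model: known results}

Toom \cite{Toom} proved that the two constant configurations are stable under small noise. On $\Z^2$ they lead to distinct invariant measures $\mu_+$ and $\mu_-$. Other proofs and extensions are in \cite{LMS,BrG,SST}. De Maere and Ponselet \cite{MP} proved exponential decay of correlations for $\mu_\pm$, and exponential convergence for a class of initial measures with one strongly predominant spin. On the torus, Berman and Simon \cite{BS} showed that the bit survives for a time at least $e^{cL}$; a short exposition is due to G\'acs \cite{Gacs}.

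All these results concern the system near a constant configuration. They say that there are \emph{at least} two phases, and they bound the memory time from below. They do not describe the configurations in which both spins are abundant. Without noise many such configurations persist forever, for example all unions of horizontal stripes \cite{BFMM}. With noise there is no known energy function that would show them to be unlikely.

\subsection{Exponential laws and recurrence}

In the pathwise approach to metastability \cite{CGOV}, exponential laws come from loss of memory. Fernandez, Manzo, Nardi and Scoppola \cite{FMNS} give a quantitative form of this principle that needs no reversibility. If the chain reaches either a reference state or the target much sooner than the mean hitting time, then the tail of the hitting time almost factorizes, and so it is almost exponential.

In an extended system the work lies in proving such recurrence. For the low-temperature Ising model this is done with the Gibbs measure and spectral estimates \cite{Mar,MM}. For the contact process one has duality and an absorbing state \cite{Mou}. For irreversible two-phase dynamics, tunneling has been analyzed when the noise vanishes as the volume grows \cite{DSS}, so that the process stays close to its zero-noise limit. None of these tools is available here. At fixed noise, order $L^2$ errors occur at every step, and a third metastable state could in principle be as deep as the two known ones.

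\subsection{Goal of the paper}

Our first goal is a renewal theorem. Outside an event of exponentially small probability, the process agrees exactly, after a time of order $L$, with a copy restarted from a constant configuration. Our second goal is to deduce from it the structure of the stationary measure and the law of the transitions.

The proof of the renewal theorem compares two rates. Every excursion from the minus phase begins with a pattern of order $L$ plus errors. Suppose that excursions are frequent and long enough to occupy a non-negligible fraction of the time. During an excursion a positive fraction of the spins is already plus. Many translates of the pattern are then partly present for free, and are completed at an exponentially larger rate. Each of them starts a translate of the excursion. A sumset argument shows that the region which can be made plus in this way keeps growing until it is almost everything. At that point the plus phase is cheap to reach, so excursions cannot be much longer. Thus they occupy a negligible fraction of the time after all.

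Section 2 states the results. Section 3 contains the key lemmas. Section 4 proves the recurrence estimate, and Section 5 derives the theorems from it.

\section{Results}

\subsection{Model and notation}

Let $G=(\Z/L\Z)^2$. The \emph{noise} is a family of independent variables $\omega(x,t)$, $x\in G$, $t\ge1$, equal to $+$, $-$, $0$ with probabilities $p$, $q$, $1-p-q$. The process $X_t\in\{-,+\}^G$ evolves by
\[
X_t(x)=\begin{cases}
\omega(x,t)&\text{if }\omega(x,t)\neq0,\\
\operatorname{maj}\bigl(X_{t-1}(x),X_{t-1}(x+e_1),X_{t-1}(x+e_2)\bigr)&\text{otherwise.}
\end{cases}
\]
A site with $\omega=\pm$ is a \emph{$\pm$ error}. We write $\pi_L$ for the stationary measure, and $X^{s,\pm}$ for the process started at time $s$ from the constant configuration $\pm$ and driven by the same noise. The measures $\mu_\pm$ are the limits in time of the analogous processes on $\Z^2$.

Fix $A\ge1$. Throughout the paper we assume
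\begin{equation}\label{hyp}
\e:=\max(p,q)\le\e_0(A),\qquad \min(p,q)\ge\e^A>0,\qquad L\ge L_0(A,p,q),
\end{equation}
with $\e_0$ small enough and $L_0$ large enough. Unbiased noise corresponds to $A=1$. The positive constants $c,C,K$ depend only on $A$, and $o(1)$ refers to $L\to\infty$.

Put $h=12L$. Let $\sigma(\eta)=+$ if at least half of the spins of $\eta$ are plus, and $\sigma(\eta)=-$ otherwise. Write $\sigma_t=\sigma(X_t)$ and $w_L=\pi_L(\sigma=+)$.

\subsection{Renewal and phases}

\begin{definition}
A time $t$ is a \emph{renewal time} of $X$ if
\begin{itemize}
\item[(i)] $X_{t+h}=X^{t,\sigma_t}_{t+h}$, so that the two processes agree from time $t+h$ on;
\item[(ii)] for every $s\in[t,t+h]$, at least $9/10$ of the spins of $X_s$ equal $\sigma_t$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:ren}
If $X_0$ is constant or has law $\pi_L$, then for every $t\ge0$
\[
\P(t\text{ is not a renewal time})\le\e^{cL}.
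\]
For an arbitrary $X_0$ the same bound holds for every $t\ge\e^{-CL}$.
\end{theorem}

\begin{corollary}\label{c:two}
Let $\nu_L^\pm$ be the law of $X^{0,\pm}_h$. Then
\[
\bigl\|\pi_L-w_L\nu_L^+-(1-w_L)\nu_L^-\bigr\|_{TV}\le\e^{cL}.
\]
Every local weak limit point of $\pi_L$ is a convex combination of $\mu_+$ and $\mu_-$. If $p=q$, then $\pi_L\to\frac12(\mu_++\mu_-)$.
\end{corollary}

\subsection{Exponential behavior}

A \emph{target} is an increasing set $\cU\subset\{-,+\}^G$ that contains all configurations with plus density at least $9/10$, and none with plus density at most $1/10$. For $\cU=\{\sigma=+\}$ the hitting time is the memory time under majority readout. For $\cU=\{\text{plus density}\ge9/10\}$ it is the tunneling time.

\begin{theorem}\label{t:exp}
Let $\tau$ be the hitting time of a target by $X^{0,-}$. Then $\e^{-cL}\le\E\tau\le\e^{-CL}$, and
\[
\sup_{t\ge0}\bigl|\P(\tau>t\,\E\tau)-e^{-t}\bigr|\le\e^{cL}.
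\]
\end{theorem}

\begin{theorem}\label{t:chain}
There is $\lambda_L>0$ with the following property. Let $Y$ be the continuous-time chain on $\{-,+\}$ that jumps to $+$ at rate $w_L\lambda_L$ and to $-$ at rate $(1-w_L)\lambda_L$. If $X_0$ is constant and $Y_0=\sigma_0$, then for all integers $0\le t_1<\dots<t_k$ the laws of $(\sigma_{t_1},\dots,\sigma_{t_k})$ and $(Y_{t_1},\dots,Y_{t_k})$ are within $k\e^{cL}$ in total variation.
\end{theorem}

\begin{remarks}\
\begin{itemize}
\item[(a)] Stability of the constant configurations does not by itself imply these results. Replace $e_1,e_2$ by $2e_1,2e_2$ and take $L$ even. Both constant configurations remain stable, but the system splits into four independent copies and has sixteen phases. The geometry that excludes this enters in Claim 4 of Section 4.
\item[(b)] Corollary \ref{c:two} identifies the invariant measures that arise from periodic boundary conditions. We do not prove that \emph{every} invariant measure on $\Z^2$ is a mixture of $\mu_\pm$. We also do not determine the exponential growth rate of $\E\tau$, and we make no attempt to optimize constants.
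\end{itemize}
\end{remarks}

\section{Key Lemmas}

We use the symmetric description of space-time, as in \cite{SST}. A site is a point $z\in\Z^3$, with time $t(z)=z_1+z_2+z_3$ and position $(-z_1,-z_2)$. Its \emph{parents} are $z-f_1,z-f_2,z-f_3$, where $f_i$ is the standard basis. The space-time of the torus is the group
\[
\mathbb S=\Z^3/\{Lv:\ v\in\Z^3,\ t(v)=0\},
\]
and $G$ is its slice $t=0$. We write $X(z)$ for the spin at $z$. The three cyclic permutations of the coordinates, called \emph{rotations}, act on $\mathbb S$ and preserve time and the dynamics. The noise is lifted periodically to $\Z^3$ when needed.

For a fixed initial configuration, $X$ is an increasing function of the noise, ordered by $-<0<+$. So by the Harris inequality \cite{Har}, events of the form $\{X=+\text{ on }T\}$ are positively correlated with each other and with all increasing events of the noise. Every statement below has a mirror image, obtained by exchanging $+$ with $-$ and $p$ with $q$.

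\begin{definition}
The process $X$ is \emph{in the phase $\pm$ at time $t\ge h$} if $X_t=X_t^{t-h,\pm}$.
\end{definition}

\subsection{Witnesses}

In this subsection and the next, only the noise at times $1,\dots,2h$ is used. Let $\zeta\subset\Z^3$ be the set of minus sites of the process that starts from all plus at time $0$ and ignores the $+$ errors. It contains the minus sites of $X^{0,+}$.

We need one form of Toom's Peierls argument, the Explanation Tree Lemma of \cite{Gacs}, which follows \cite{Toom,BS}:
\begin{quote}
\emph{If $z\in\zeta$ is not a $-$ error, there is a tree consisting of $z$ and of sites at earlier times, with the following properties. Each edge joins a site to one of its parents, or joins two parents of a common site. For some $k\ge1$, the tree contains at least $k$ $-$ errors and has at most $4(k-1)$ edges.}
\end{quote}
Add the common site for each edge of the second kind. We see that every $z\in\zeta$ lies in a nearest-neighbor connected set $\mathcal A_z\subset\{0\le t\le t(z)\}$ in which at least one eighth of the sites are $-$ errors. If $z$ is itself a $-$ error, take $\mathcal A_z=\{z\}$.

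A \emph{walk of length $m$} is a sequence of $m$ sites of $\{0\le t\le2h\}\subset\Z^3$ in which consecutive sites are nearest neighbors. It is \emph{heavy} if it visits at least $m/2000$ distinct $-$ errors. If $m\le L$, distinct sites of the walk have distinct images in $\mathbb S$. Hence, for $m\le L$ and $v\in\Z^3$,
\begin{equation}\label{heavy}
\P(\text{some walk of length $m$ starting at $v$ is heavy})\le(12\,q^{1/2000})^m\le8^{-m}.
\end{equation}

Put $n=\lceil L/4000\rceil$. Let $\cW$ be the family of sets of $n$ sites of $\mathbb S$, with times in $[1,2h]$, that lie on the image of a walk of length $L$. Then
\[
|\cW|\le(2h+1)L^2\,12^L\le13^L.
\]
We say that a \emph{$\pm$ witness occurs} if some $W\in\cW$ consists of $\pm$ errors. Each of these two events has probability at most $13^L\e^n$. A heavy walk of length $m\ge L$ is covered by at most $2m/L$ walks of length $L$, so it produces a $-$ witness.

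Call a site \emph{dirty} if it or one of its parents is in $\zeta$, and \emph{clean} otherwise. A \emph{line} is a sequence of sites with times in $[1,2h]$ of one of two kinds: either each site is a parent of the previous one (a \emph{backward path}), or each site is the previous one plus $f_1-f_3$ (a \emph{row}).

\begin{lemma}\label{l:line}
Let $d\ge0$. If a line of $k\ge1$ sites has at least $(k+d)/10$ dirty sites, then a heavy walk of length at least $k+d$ starts at its first site.
\end{lemma}

\begin{proof}
For each dirty site choose $z'\in\zeta$ equal to it or to one of its parents. Go through the sets $\mathcal A_{z'}$ in order of decreasing size, and keep a set if it is disjoint from those already kept. Let $s$ be the total size of the kept sets.

Mark one site in each kept set. Every dirty site of the line is within $\ell^1$ distance $2|\mathcal A|$ of the mark of some kept set $\mathcal A$. Such a ball contains at most $5|\mathcal A|$ sites of the line. Therefore $s\ge(k+d)/50$.

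Take the union of the line and the kept sets; for a row, add the common parents of consecutive sites. The result is connected, has at most $2k+s\le101s$ sites, and contains at least $s/8$ $-$ errors. A walk of length $202s\ge k+d$ starting at the first site of the line visits all of it. This walk is heavy.
\end{proof}

\begin{lemma}\label{l:stay}
Suppose that no $-$ witness occurs. Then:
\begin{itemize}
\item[(i)] $\zeta$ contains no backward path of $L$ sites;
\item[(ii)] $\zeta$ has density less than $1/10$ at each time $t\le2h$;
\item[(iii)] $X^{0,+}$ is in the plus phase at each time $t\in[h,2h]$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{l:line}, applied to backward paths and to rows of $L$ sites. For (iii), note that $X^{0,+}\le X^{t-h,+}$. A site later than $t-h$ at which these processes differ is not an error, and has a parent at which they differ. So a difference at time $t$ gives a backward path of $h+1$ sites in $\zeta$, contrary to (i).
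\end{proof}

\subsection{Forcing a phase}

The next lemma shows that order $L$ well-placed plus spins bring any configuration into the plus phase. We force the three corners of a growing triangle. Constructions of large droplets from order $L$ errors appear in \cite{FT} for one-sided noise. Here the construction must also withstand errors of the opposite sign.

\begin{lemma}\label{l:force}
There are a set $S\subset\mathbb S$, with at most $126$ sites at each time in $[1,h]$ and no others, and an increasing event $\mathcal G$ of the noise, with the following properties. We have $\P(\mathcal G)\ge e^{-C_1L}$ for an absolute constant $C_1$. For any initial configuration, if $\mathcal G$ holds and $X=+$ on $S$, then at time $2h$ the process is in the plus phase and has plus density at least $9/10$.
\end{lemma}

\begin{proof}
Put $\ell_i(z)=4z_i-t(z)$, so that $\sum_i\ell_i(z)=t(z)$. Let $m_1(z)\le m_2(z)\le m_3(z)$ be these three integers in increasing order. The step from $z$ to $z-f_i$ lowers $\ell_i$ by $3$ and raises the other two by $1$. Define
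\[
\mathcal C=\{z:\ 1\le t(z)\le h,\ m_1(z)\ge0\},\qquad \widetilde S=\{z\in\mathcal C:\ m_2(z)\le5\},
\]
and let $S$ be the image of $\widetilde S$ in $\mathbb S$. At each time at most $6(d+1)$ sites of $\mathcal C$ have $m_2=d$. This gives the bound $126$.

Let $\mathcal G$ be the event that no $-$ witness occurs and that no $v\in\mathcal C$ is the start of a heavy walk with length in $[m_2(v)/6,L]$. By \eqref{heavy}, the condition at $v$ fails with probability at most $\frac12 2^{-m_2(v)/6}$. All the conditions are increasing, so
\[
\P(\mathcal G)\ge\tfrac12\exp\Bigl(-h\sum_{d\ge0}6(d+1)2^{-d/6}\Bigr)\ge e^{-C_1L}.
\]

Assume that $\mathcal G$ holds and $X=+$ on $S$. We show that every minus site of $X$ at time $h$ is in $\zeta$. Suppose that some site at time $h$ belongs to $M=\{X=-\}\setminus\zeta$. It has a lift $w$ with $\ell_1(w),\ell_2(w)\in[L,5L)$. Since $h=12L$, we have $m_1(w)\ge L$ and $m_2(w)\le6L$.

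A site of $M$ at a positive time is not an error. It has at least two minus parents, and at most one parent in $\zeta$. Hence it has a parent in $M$, and it has two if it is clean. We can therefore build a backward path in $M$ from $w$ with this rule: at each clean site, fix an index $i$ that minimizes $\ell_i$, and do not step in the direction $i$. The path avoids $\widetilde S$. Since $\mathcal C\setminus\widetilde S$ has no site at time $1$, the path leaves $\mathcal C$. Stop it at its first site outside $\mathcal C$, and choose $i$ with $\ell_i<0$ there.

Let $v$ be the last clean site from which the path steps in the direction $i$, or $v=w$ if there is none. Consider the part of the path from $v$ on, without the final site. Say it has $k$ sites, of which $k'$ are dirty.
\begin{itemize}
\item If the clean site exists, then $\ell_i(v)\ge m_2(v)\ge6$ and $\ell_i(v)-4+k-4k'\le-1$. Thus $4k'\ge k+m_2(v)/2$.
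\item If it does not, then $\ell_i(w)+k-4k'<0$. Thus $4k'\ge k+L\ge k+m_2(w)/6$.
\end{itemize}
In both cases Lemma \ref{l:line} gives a heavy walk from $v$ of length at least $m_2(v)/6$. This contradicts $\mathcal G$.

By monotonicity, the minus sites of $X$ stay in $\zeta$ at all times in $[h,2h]$. A difference between $X$ and $X^{h,+}$ at time $2h$ would give a backward path of $h+1$ sites in $\zeta$. Lemma \ref{l:stay} completes the proof.
\end{proof}

We now fix the constants used in the rest of the paper:
\begin{equation}\label{const}
n_0=126h,\quad \theta=10^{-8}/A,\quad \beta=\theta/6,\quad \gamma=10^{-5}\theta^4,\quad \kappa=\beta\gamma/24,\quad r_0=p^{n/4}.
\end{equation}
Note that $2\theta n_0A\le n/8$. By \eqref{hyp},
\begin{equation}\label{cheap}
e^{-C_1L}\,2^{-n_0-1}\min(p,q)^{2\theta n_0}\ge r_0.
\end{equation}
Lemma \ref{l:force} and the Harris inequality give, for every initial configuration, every $y\in G$ and every $S'\subset S+y$,
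\begin{equation}\label{cost}
\P(\text{plus phase at time }2h)\ge e^{-C_1L}\,p^{|(S+y)\setminus S'|}\,\P(X=+\text{ on }S').
\end{equation}

The \emph{block} $k\ge0$ is the set of sites of $\mathbb S$ with times in $(kh,(k+1)h]$. It is \emph{low} if $X$ is plus on at most a fraction $\theta$ of it.

\begin{lemma}\label{l:low}
Fix any initial configuration and integers $r,j\ge1$. The probability that at least $2j$ of the first $r$ blocks are low, while $X$ is not in the minus phase at any of the times $2h,3h,\dots,(r+1)h$, is at most $2(1+r_0)^{-j}$.
\end{lemma}

\begin{proof}
Suppose that block $0$ is low, and let $y$ be uniform in $G$. The mean number of plus sites in $S+y$ is at most $\theta n_0$, so this number is at most $2\theta n_0$ for at least half of the $y$. Hence there are deterministic $y$ and $S'\subset S+y$, with $|(S+y)\setminus S'|\le2\theta n_0$, such that
\[
\P(X=-\text{ on }S')\ge2^{-n_0-1}\,\P(\text{block }0\text{ is low}).
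\]
By \eqref{cheap} and the mirror image of \eqref{cost},
\[
\P(\text{minus phase at time }2h)\ge r_0\,\P(\text{block }0\text{ is low}).
\]
Apply this at the times $kh$, for $k$ of a fixed parity. Consider the quantity that starts at $1$, is multiplied by $1+r_0$ whenever block $k$ is low, and is set to $0$ if $X$ is in the minus phase at time $(k+2)h$. It is a nonnegative supermartingale. Markov's inequality for each of the two parities gives the claim.
\end{proof}

\subsection{Planted excursions and their time scale}

For $W\in\cW$, the \emph{planted process} $Z^W$ is $X^{0,-}$ with the noise set to $+$ on $W$. Its \emph{lifetime} is the first time $kh$, $k\ge2$, at which it is in the minus phase, with respect to its own noise. Let $\varphi_W(v)$ be the probability that the lifetime exceeds $v$. Define
\begin{equation}\label{udef}
\begin{gathered}
g=p^{-(1-\gamma/4)n},\qquad U=\lceil e^{C_1L}p^{-n_0}\rceil,\\
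u=\min\Bigl\{v\ge1:\ v\max_{W\in\cW}\varphi_W(v)\ge g\ \text{ or }\ v=U\Bigr\}.
\end{gathered}
\end{equation}
Then $p^{-3n/4}\le g\le u\le U$, and so $r_0\ge u^{-1/3}$. By minimality,
\begin{equation}\label{tail}
\varphi_W(v)<g/v\qquad\text{for all }W\in\cW\text{ and }1\le v<u.
\end{equation}
A given $W$ appears spontaneously with probability $p^n$, which is exponentially smaller than $1/g$. So \eqref{tail} says that excursions shorter than $u$ occupy a negligible fraction of the time. The following recurrence estimate says that they cannot be much longer than $u$.

\begin{proposition}\label{p:rec}
For every initial configuration, with probability at least $e^{-KL}$ the process is in one of the two phases at one of the times $2h,3h,\dots,(u+1)h$.
\end{proposition}

It is essential that $K$ does not depend on $p$ and $q$.

\section{Proof of the recurrence estimate}

If $u=U$, the proposition is immediate. Indeed, by \eqref{cost} with $S'=\emptyset$, each of $\lfloor u/2\rfloor$ disjoint time intervals of length $2h$ ends in the plus phase with conditional probability at least $1/U$.

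We may therefore fix $W\in\cW$ with $\varphi(u)\ge g/u$, where $\varphi=\varphi_W$. Fix also the initial configuration of $X$. We may assume that
\begin{equation}\label{notminus}
\P\bigl(X\text{ is in the minus phase at one of the times }2h,\dots,(u+1)h\bigr)<1/2 .
\end{equation}
We will show that $X$ then reaches the plus phase with probability at least $e^{-KL}$. Put
\[
Q=\{z\in\mathbb S:\ 1\le t(z)\le u\},\qquad \Omega=\{z\in\mathbb S:\ 1\le t(z)\le uh\},\qquad V=|\Omega|.
\]
Thus $\Omega$ consists of $u$ blocks. Let $\cF_s$ denote the history up to time $s$. The proof is divided into six claims.

\claim{1} \emph{Let $B$ be the set of $z\in Q$ with $\P(Z^W(z)=+\mid\text{lifetime}>u)\ge\beta$. For some $i$, at least $\beta|Q|$ sites $z$ satisfy both $z\in B$ and $z-f_i\in B$.}
\medskip

The conditioning event has probability at least $1/u$. Apply Lemma \ref{l:low} to $Z^W$ from time $2h$ on, with $r=\lfloor u/h\rfloor-3$. The probability that the lifetime exceeds $u$ and more than $r/4$ of these $r$ blocks are low is at most $2(1+r_0)^{-\lfloor r/8\rfloor}$. This is $o(1/u)$, because $r_0\ge u^{-1/3}$ and $u$ is exponentially large in $L$. By the Chernoff bound, the probability that $Q$ contains more than $\theta|Q|/10$ $+$ errors is also $o(1/u)$.

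Hence, under the conditioning, the mean number of plus sites of $Q$ that are not errors is at least $\theta|Q|/2$. Each such site has two plus parents, and these lie in $Q$. So for some $i$,
\[
\sum_{z\in Q}\P\bigl(Z^W(z)=Z^W(z-f_i)=+\mid\text{lifetime}>u\bigr)\ge\theta|Q|/3=2\beta|Q|.
\]
At least $\beta|Q|$ of the terms are at least $\beta$, which proves the claim.

\medskip
We next define the regions that can be made plus at a moderate cost. A \emph{test set} is a set of at most $n_0$ sites whose times lie among $2h$ consecutive integers. A deterministic set $D\subset\Omega$ is \emph{$K$-attainable} if every test set $T\subset D$ has a subset $T'$ with
\[
|T'|\ge(1-\theta)|T|\qquad\text{and}\qquad\P(X=+\text{ on }T')\ge e^{-KL}.
\]
The Harris inequality has two consequences.
\begin{itemize}
\item[(a)] The union of a $K$-attainable set and a $K'$-attainable set is $(K+K')$-attainable.
\item[(b)] Suppose that for every test set $T\subset D$, with probability at least $e^{-KL}$ the process is plus on at least $\kappa|T|$ sites of $T$. Then $D$ is $K'$-attainable, with $K'$ depending only on $K$ and $A$.
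\end{itemize}
For (b), note that some fixed subset of $T$ of size at least $\kappa|T|$ is plus with probability at least $2^{-n_0}e^{-KL}$. Remove it from $T$ and repeat, $r$ times in all, where $(1-\kappa)^r\le\theta$.

\claim{2} \emph{The set $D_0=\{z\in\Omega:\ \P(X(z)=+)\ge\beta\}$ has at least $\beta V$ sites. It is $K_0$-attainable with $K_0=1512\log(1/\beta)$.}
\medskip

By \eqref{notminus} and Lemma \ref{l:low}, with probability at least $1/2-o(1)$ at most $u/4$ blocks of $\Omega$ are low. So the mean number of plus sites in $\Omega$ is at least $\theta V/3=2\beta V$. This gives the bound on $|D_0|$. A test set in $D_0$ is entirely plus with probability at least $\beta^{n_0}$, by the Harris inequality.

\medskip
We enlarge $D_0$ step by step. Given $D_j$, define for each rotation $\rho$ the set of placements of $W$ that are partly free:
\[
\Sigma_j^\rho=\bigl\{y\in\mathbb S:\ 0\le t(y)\le uh-u,\ \ |(\rho W+y)\cap D_j|\ge\gamma n/3\bigr\}.
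\]
Then add the sites covered by many of the corresponding excursions:
\[
\begin{gathered}
N_j(z)=\#\{(\rho,y):\ y\in\Sigma_j^\rho,\ z\in\rho B+y\},\\
D_{j+1}=D_j\cup\{z\in\Omega:\ N_j(z)\ge\gamma|Q|\}.
\end{gathered}
\]
All the sets $\rho B+y$ that occur here lie in $\Omega$.

\claim{3} \emph{If $D_j$ is $K_j$-attainable, then $D_{j+1}$ is $K_{j+1}$-attainable, with $K_{j+1}$ depending only on $K_j$ and $A$.}
\medskip

Put $b=e^{-K_jL}$, and let $T\neq\emptyset$ be a test set on which $N_j\ge\gamma|Q|$. By (a) and (b) it is enough to prove
\begin{equation}\label{plant}
\P(X=+\text{ on at least }\kappa|T|\text{ sites of }T)\ge b^2e^{-L}.
\end{equation}

\emph{Choice of the placements.} We have
\[
\sum_\rho\sum_{y\in\Sigma_j^\rho}|T\cap(\rho B+y)|\ge\gamma uL^2|T|.
\]
The nonzero terms have $t(y)$ in an interval of at most $2u$ integers, and each value of $t(y)$ accounts for at most $3L^2$ terms. Hence at least $\gamma u/6$ times $s$ admit a rotation $\rho_s$ and a point $y_s\in\Sigma_j^{\rho_s}$ with $t(y_s)=s$ and
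\begin{equation}\label{cover}
|T\cap(\rho_sB+y_s)|\ge\gamma|T|/12.
\end{equation}
Keep a set $\mathcal T$ of at least $\gamma u/(12h)$ such times that are congruent modulo $2h$. For $s\in\mathcal T$ put
\[
W_s=\rho_sW+y_s,\qquad E_s=\{X=+\text{ on }W_s\}.
\]

Since $D_j$ is attainable, there is $W_s'\subset W_s$ with $|W_s'|\ge\gamma n/4$ and $\P(X=+\text{ on }W_s')\ge b$. The event
\[
H_s=\bigl\{\P(X=+\text{ on }W_s'\mid\cF_s)\ge b/2\bigr\}
\]
therefore has probability at least $b/2$. The other sites of $W_s$ can be supplied by errors. So the Harris inequality gives
\begin{equation}\label{boost}
\P(E_s\mid\cF_s)\ge\frac b2\,p^{(1-\gamma/4)n}=\frac b{2g}\qquad\text{on }H_s.
\end{equation}

\emph{Launching excursions below $X$.} Set $\lambda=b/\bigl(4g(2+\log u)\bigr)$. We go through the times of $\mathcal T$ in order, and use extra randomness, included in the history, to launch copies of the planted process. Call $s$ \emph{busy} if, for some $s'\in[s-u,s)$, a copy was launched at $s'$ and its lifetime exceeds $s-s'$. This is determined by $\cF_s$.

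Suppose that $s$ is not busy and that $H_s$ holds. Reveal the noise in $(s,s+2h]$. If $E_s$ occurs, launch a copy at $s$ with probability $\lambda/\P(E_s\mid\cF_s)$, which is at most $1$ by \eqref{boost}. Thus a launch has conditional probability exactly $\lambda$.

Given $\cF_s$ and the launch, the noise in $(s,s+2h]$ has the product law conditioned on the increasing event $E_s$. By the Harris inequality this law dominates the product law. By Strassen's theorem \cite{Str}, we can sample $\omega'\le\omega$ on this time interval so that $\omega'$ has the product law, given $\cF_s$ and the launch. The copy starts from all minus at time $s$. Until time $s+2h$ it uses $\omega'$, set to $+$ on $W_s$. Afterwards it uses $\omega$. It has two properties:
\begin{itemize}
\item it stays below $X$, because $\omega'\le\omega$ and $X=+$ on $W_s$;
\item given $\cF_s$ and the launch, it has the law of $Z^W$ transported by $z\mapsto\rho_sz+y_s$.
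\end{itemize}

\emph{Counting successes.} By \eqref{tail},
\[
\P(s\text{ is busy})\le\lambda\sum_{v=1}^u\varphi(v)\le\lambda g(2+\log u)=b/4.
\]
So a copy is launched at $s$ with probability at least $\lambda b/4$. Call it a \emph{success} if its lifetime exceeds $u$ and it is plus on at least $\kappa|T|$ sites of $T$.

Given that the lifetime exceeds $u$, the mean number of plus sites of the copy in $T$ is at least $\beta\gamma|T|/12=2\kappa|T|$, by \eqref{cover} and the definition of $B$. So a launched copy is a success with probability at least $\kappa\varphi(u)\ge\kappa g/u$. The mean number of successes is thus at least
\[
\frac{\gamma u}{12h}\cdot\frac{\lambda b}4\cdot\frac{\kappa g}u=\frac{\gamma\kappa\,b^2}{192\,h\,(2+\log u)}.
\]
Successes are launched more than $u$ apart, so there are at most two. Any success implies the event in \eqref{plant}. Since $\log u\le\log U=O(L\log(1/p))$, the bound \eqref{plant} follows for large $L$.

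\medskip
The sets $D_j\subset\Omega$ increase with $j$. So there is $j\le3/\gamma$ with $|D_{j+1}|\le|D_j|+\gamma V/3$. Fix this $j$ and write $D=D_{j+1}$ and $\Sigma^\rho=\Sigma_j^\rho$. By Claims 2 and 3, $D$ is $K'$-attainable for a constant $K'$ that depends only on $A$.

The next claim is a soft analogue of Kneser's theorem: a sumset that does not grow has a large approximate stabilizer. For $y\in\mathbb S$ let
\[
d(y)=|D\,\triangle\,(D+y)|.
\]
This function is symmetric and subadditive.

\claim{4} \emph{For all $y\in\mathbb S$ with $|t(y)|<h$, we have $d(y)\le108\,\gamma V/\beta^2$.}
\medskip

Summing over all $y$ with $0\le t(y)\le uh-u$ gives
\[
\sum_y|(\rho W+y)\cap D_j|\ge n\bigl(|D_j|-uL^2\bigr)=n\bigl(|D_j|-V/h\bigr).
\]
The points $y\notin\Sigma^\rho$ contribute at most $\gamma nV/3$, and every other $y$ contributes at most $n$. Hence
\begin{equation}\label{size}
|\Sigma^\rho|\ge|D_j|-\gamma V/3-V/h\ge|D|-\gamma V.
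\end{equation}
On the other hand, by the definition of $D$,
\[
\sum_{a\in\rho B}|(\Sigma^\rho+a)\setminus D|\le\sum_{z\in\Omega\setminus D}N_j(z)\le\gamma V|Q|.
\]
Call $a\in\rho B$ \emph{good for $\rho$} if $|(\Sigma^\rho+a)\setminus D|\le4\gamma V/\beta$. All but at most $\beta|Q|/4$ points of $\rho B$ are good. For a good $a$, \eqref{size} gives $|(\Sigma^\rho+a)\triangle D|\le9\gamma V/\beta$. Therefore
\begin{equation}\label{diff}
d(a-a')\le\Delta:=18\gamma V/\beta\qquad\text{if $a$ and $a'$ are good for the same $\rho$.}
\end{equation}

By Claim 1, $\rho B$ contains at least $\beta|Q|$ pairs with difference $\rho f_i$. Each point that is not good spoils at most two of them. So some pair consists of good points, and $d(\rho f_i)\le\Delta$. Using all three rotations, we obtain
\begin{equation}\label{gen}
d(f_1),\ d(f_2),\ d(f_3)\le\Delta.
\end{equation}

We finish with the usual covering argument for the diameter of a Cayley graph. Let $B_0$ be the set of points that are good for the identity. Then $|B_0|\ge3\beta|Q|/4$. Join $0$ to $y$ by a path $y_0=0,y_1,\dots,y_m=y$ with steps $\pm f_i$ and times in $[-h,h]$. The sets $B_0+y_k$ lie in a slab of at most $2|Q|$ sites. So any disjoint subfamily has at most $3/\beta$ members.

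Put $k_0=0$. Given $k_r$, let $k_r'$ be the last index for which $B_0+y_{k_r'}$ meets $B_0+y_{k_r}$. Stop if $k_r'=m$, and otherwise put $k_{r+1}=k_r'+1$. The sets $B_0+y_{k_r}$ are disjoint, so there are at most $3/\beta$ rounds. By \eqref{diff} and \eqref{gen}, each round adds at most $2\Delta$ to $d$. Thus $d(y)\le6\Delta/\beta$, as claimed.

\claim{5} \emph{At least $\beta u/2$ blocks of $\Omega$ have a fraction at least $1-\theta$ of their sites in $D$.}
\medskip

Let $\alpha_k$ be the density of $D$ in block $k$. Count the pairs $z\in D$, $z'\notin D$ that lie in the same block, according to the value of $y=z'-z$. There are at most $2hL^2$ values of $y$, and each occurs at most $d(y)/2$ times. Since $V=uhL^2$, Claim 4 gives
\[
\sum_k\alpha_k(1-\alpha_k)\le108\,\gamma u/\beta^2.
\]
The blocks with $\alpha_k<1-\theta$ therefore contribute at most $108\gamma u/(\theta\beta^2)\le\beta u/2$ to $\sum_k\alpha_k$; here we used \eqref{const}. By Claim 2 the whole sum is at least $\beta u$. The claim follows.

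\claim{6} \emph{Let $b=e^{-K'L}$. With probability at least $b^2/4$, the process is in the plus phase at one of the times $2h,\dots,(u+1)h$.}
\medskip

Take at least $\beta u/4$ blocks from Claim 5 whose indices have the same parity. For each such block $k$, averaging over spatial translations gives a translate $S_k$ of $S$ inside the block with $|S_k\setminus D|\le\theta n_0$. Since $D$ is attainable, there is $S_k'\subset S_k$ with
\[
|S_k\setminus S_k'|\le2\theta n_0\qquad\text{and}\qquad\P(X=+\text{ on }S_k')\ge b.
\]
The event $H_k'=\{\P(X=+\text{ on }S_k'\mid\cF_{kh})\ge b/2\}$ has probability at least $b/2$. On this event, \eqref{cheap} and \eqref{cost} give
\[
\P\bigl(\text{plus phase at time }(k+2)h\mid\cF_{kh}\bigr)\ge r_0b/2.
\]

Let $P$ be the probability that $X$ is in the plus phase at time $(k+2)h$ for at least one chosen $k$. If $P>b/4$, we are done. Otherwise, for each chosen $k$, with probability at least $b/4$ the event $H'_k$ holds and no earlier trial has succeeded. Decomposing according to the first success,
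\[
P\ge\frac{\beta u}4\cdot\frac b4\cdot\frac{r_0b}2\ge b^2,
\]
because $ur_0\ge u^{2/3}$ is large. This proves the claim, and with it Proposition \ref{p:rec}.\qed

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:ren}}

Let $u'$ be the mirror image of $u$, and put
\[
R=\lceil L^2e^{KL}\rceil\bigl(\min(u,u')+1\bigr).
\]
Since $u\le U$, we have $Rh\le\e^{-CL}$. Assume either that $t\ge Rh$, or that $X_0$ is constant and $t\ge h$. We first bound the probability that $X$ is in neither phase at time $t$.

\emph{A recent visit to a phase.} Suppose that $t\ge Rh$. Apply Proposition \ref{p:rec}, or its mirror image, to $\lceil L^2e^{KL}\rceil$ consecutive intervals starting at time $t-Rh$. Except with probability $e^{-L^2}$, the process is in a phase at some time $t-jh\ge h$ with $0\le j\le R$. If $X_0$ is constant and $h\le t<Rh$, the same conclusion holds except with probability $13^L\e^n$. To see this, apply Lemma \ref{l:stay}(iii) at the time in $[h,2h)$ that is congruent to $t$ modulo $h$.

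\emph{The last visit.} Let $j$ be the smallest such index. Suppose that $j\ge1$ and that the phase at time $t-jh$ is minus. From that time on, $X$ agrees with $Z=X^{t-(j+1)h,-}$. Measuring time from the start of $Z$, we see that $Z$ is not in the minus phase at any of the times $2h,\dots,(j+1)h$. By the mirror image of Lemma \ref{l:stay}, a $+$ witness occurs during its first $2h$ steps. Given that $W$ consists of $+$ errors, $Z$ has the law of $Z^W$. The probability of this case is therefore at most
\[
\sum_{W\in\cW}p^n\sum_{j=1}^R\varphi_W\bigl((j+1)h\bigr).
\]
By \eqref{tail} and the monotonicity of $\varphi_W$, the inner sum is at most
\[
g(1+\log u)+\frac{Rg}{u-1}\le g\,e^{(K+1)L}.
\]
The total is at most
\[
\bigl(13e^{K+1}\bigr)^L\,p^{\gamma n/4}\le\e^{\gamma n/8}.
\]
The last inequality holds for $\e\le\e_0(A)$, since $K$ and $\gamma$ depend only on $A$ and $n\ge L/4000$. The case of the plus phase is the mirror image. So $X$ is in a phase at time $t$, except with probability $\e^{cL}$.

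\emph{Renewal.} Suppose that $X_t=X_t^{t-h,s}$ for a sign $s$, and that no witness of either sign occurs in $(t-h,t+h]$. Lemma \ref{l:stay}, applied to $X^{t-h,s}$, shows that $\sigma_t=s$ and that $t$ is a renewal time. If $X_0$ is constant and $t<h$, the same lemma applies directly to the interval $(0,2h]$. Finally, for the stationary process the probability of a renewal at time $t$ does not depend on $t$, so we may take $t\ge Rh$.\qed

\medskip
From now on, $\delta$ denotes the bound $\e^{cL}$ of Theorem \ref{t:ren}. The constant $c$ in the remaining statements may be smaller.

\subsection{Proof of Corollary \ref{c:two}}

Let $X$ be stationary. With probability at least $1-\delta$ we have $X_h=X_h^{0,\sigma_0}$. The sign $\sigma_0$ is independent of the noise. This proves the total variation bound.

Fix $k$ and a site $z$ at time $h$. If $X^{0,+}(z)\neq X^{h-k,+}(z)$, then $\zeta$ contains a backward path of $k+1$ sites starting at $z$. By Lemma \ref{l:line} and \eqref{heavy}, this has probability at most $8^{-k}+13^L\e^n$. On a fixed finite set, and for large $L$, the law of $X_h^{h-k,+}$ is that of the process on $\Z^2$ after $k$ steps. Letting $L\to\infty$ and then $k\to\infty$, we get $\nu_L^+\to\mu_+$. Likewise $\nu_L^-\to\mu_-$.

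If $p=q$, then $\pi_L$ is invariant under a global spin flip. Ties have probability at most $\delta$, so $|w_L-1/2|\le\delta$.\qed

\subsection{Proof of Theorem \ref{t:exp}}

We pass from almost factorization to an exponential law as in \cite{FMNS}. The following additive version is enough.

\begin{lemma}\label{l:fact}
Let $F:\Z_{\ge0}\to[0,1]$ be nonincreasing and tend to $0$. Let $\chi>0$ be small. Suppose that $F(0)=1$, $F(1)\ge1-\chi$, and
\[
|F(a+b)-F(a)F(b)|\le\chi\qquad\text{for all }a,b.
\]
Let $m$ be the first time with $F(m)\le1-\sqrt\chi$, and define $\lambda$ by $e^{-\lambda m}=F(m)$. Then $F(m)\ge1-2\sqrt\chi$, and $|F(\lfloor t\rfloor)-e^{-\lambda t}|\le4\sqrt\chi$ for all real $t\ge0$.
\end{lemma}

\begin{proof}
We have $F(m)\ge F(m-1)F(1)-\chi\ge1-2\sqrt\chi$. By induction on $k$,
\[
|F(km)-F(m)^k|\le\chi\sum_{j\ge0}F(m)^j\le\sqrt\chi.
\]
For $km\le t<(k+1)m$, both $F(\lfloor t\rfloor)$ and $e^{-\lambda t}$ thus lie between $F(m)^{k+1}-\sqrt\chi$ and $F(m)^k+\sqrt\chi$.
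\end{proof}

Let $X=X^{0,-}$ and $F(t)=\P(\tau>t)$. The target is increasing and $X$ starts from the minimal configuration. So the Markov property gives $F(a+b)\le F(a)F(b)$.

For the opposite bound, suppose that $\tau>a$ and that $a$ is a renewal time. Since $X_a\notin\cU$, we must have $\sigma_a=-$. Hence $X$ avoids $\cU$ during $[a,a+h]$, and agrees with $X^{a,-}$ afterwards. The process $X^{a,-}$ is independent of $\{\tau>a\}$. Therefore
\[
F(a)F(b)-\delta\le F(a+b)\le F(a)F(b).
\]
Renewal at time $0$ gives $F(1)\ge1-\delta$. So Lemma \ref{l:fact} applies with $\chi=\delta$.

Submultiplicativity gives $F(\lfloor t\rfloor)\le e^{-\lambda t}/F(m)$. The lemma gives $F(\lfloor t\rfloor)\ge(e^{-\lambda t}-4\sqrt\delta)^+$. Integrating both bounds,
\[
\lambda\,\E\tau=1+O\bigl(\sqrt\delta\,\log(1/\delta)\bigr).
\]
It follows that $|\P(\tau>t\,\E\tau)-e^{-t}|\le\delta^{1/3}$ for all $t\ge0$.

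It remains to bound the mean. By induction $F(t)\ge1-2\delta t$, so $\E\tau\ge1/(8\delta)$. By Lemma \ref{l:force}, from any configuration the process is in $\cU$ after $2h$ steps with probability at least $1/U$. Hence $\E\tau\le2hU\le\e^{-CL}$.\qed

\subsection{Proof of Theorem \ref{t:chain}}

For signs $s,s'$ let $M_t(s,s')=\P(\sigma(X_t^{0,s})=s')$. Let $X_0$ be constant or stationary. Except with probability $3\delta$, a given time $a$ is a renewal time for each of $X$, $X^{a,+}$ and $X^{a,-}$. On that event
\[
\sigma_{a+b}=\sigma\bigl(X_{a+b}^{a,\sigma_a}\bigr)\qquad\text{for all }b\ge0.
\]
The processes $X^{a,\pm}$ are independent of $\cF_a$. This has three consequences:
\begin{itemize}
\item[(i)] the law of $(\sigma_{t_1},\dots,\sigma_{t_k})$ is within $3k\delta$ of that of a Markov chain started at $\sigma_0$ with kernels $M_{t_j-t_{j-1}}$, where $t_0=0$;
\item[(ii)] $M_{a+b}=M_aM_b+O(\delta)$;
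\item[(iii)] $(1-w_L)M_t(-,+)+w_LM_t(+,+)=w_L+O(\delta)$.
\end{itemize}

Put $F(t)=\det M_t=M_t(+,+)-M_t(-,+)$. By monotonicity of the dynamics, $F$ is nonnegative and nonincreasing. It tends to $0$ because all transition probabilities of $X$ are positive. Also $F(0)=1$ and $F(1)\ge1-2\delta$. By (ii), Lemma \ref{l:fact} applies with $\chi$ a constant multiple of $\delta$. So $F(t)=e^{-\lambda_Lt}+O(\sqrt\delta)$ for some $\lambda_L>0$, uniformly in $t$. Inserting this in (iii) gives
\[
\begin{aligned}
M_t(-,+)&=w_L\bigl(1-e^{-\lambda_Lt}\bigr)+O(\sqrt\delta),\\
M_t(+,-)&=(1-w_L)\bigl(1-e^{-\lambda_Lt}\bigr)+O(\sqrt\delta).
\end{aligned}
\]
The main terms are the transition probabilities of $Y$. Together with (i), this proves the theorem.\qed

\end{document}
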